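\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pol}{\operatorname{Pol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremIntro}{Theorem}
\renewcommand\thetheoremIntro{\Alph{theoremIntro}}

\title{Orthogonal polynomials and branching of holomorphic discrete series: a proof by order of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Labriet proved that the symmetry breaking operators for an $n$-fold tensor product of holomorphic discrete series of $\widetilde{SL_2(\R)}$, and for the restriction of a scalar holomorphic discrete series from $SO_0(2,n)$ to $SO_0(2,n-p)$, are given by orthogonal polynomials on a simplex and on a ball. We give one short proof of both theorems, and deduce the branching law for $SO_0(2,n-p)\times SO(p)$. It rests on the fact that the Laplace transform turns orthogonality to the polynomials of degree less than $k$ into vanishing to order $k$ along the smaller tube domain, a condition which the subgroup preserves. No special function, differential equation or previously known branching law is needed.
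\end{abstract}

\section{Introduction}

\paragraph{Branching problems and symmetry breaking operators}$\ $

When a unitary representation $\pi$ is restricted to a subgroup $G$, one wants to know which irreducible representations $\rho$ of $G$ occur in it, and to write down the bounded intertwining operators. The elements of $\Hom_G(\pi,\rho)$ are called \emph{symmetry breaking operators}, and their adjoints \emph{holographic operators} \cite{KP}. Their form depends on the models chosen for $\pi$ and $\rho$.

\paragraph{Holomorphic discrete series in the stratified model}$\ $

A scalar holomorphic discrete series representation on a tube domain can be realized, through the Laplace transform, on an $L^2$ space over a cone. Labriet \cite{Lab22} writes this cone as the product of a smaller cone and a bounded set $X$ carrying a finite measure, and calls the resulting realization the \emph{stratified model}. Let $\Pol_k(X)$ be the space of polynomials of degree at most $k$ which are orthogonal, for this measure, to all polynomials of degree less than $k$. The main results of \cite{Lab22} are the three theorems below. The representations are recalled in Section~\ref{sec:prelim}, and $|x|$ denotes the sum of the coordinates of $x$.

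\begin{theoremIntro}\label{thm:A}
Let $n\geq 2$, $k\in\N$ and $\Lambda=(\lambda_1,\dots,\lambda_n)$ with all $\lambda_i>1$. Equip the simplex $D_{n-1}=\{v\in(\R^+)^{n-1}~|~|v|<1\}$ with the measure $d\mu_\Lambda=(1-|v|)^{\lambda_n-1}\prod_{i<n}v_i^{\lambda_i-1}\,dv$. For a polynomial $P$ and $f\in L^2(\R^+,t^{|\Lambda|-1}dt)\hat\otimes L^2(D_{n-1},\mu_\Lambda)$, put
\[
\Psi^\Lambda_k(P)f(t)=t^{-k}\int_{D_{n-1}}f(t,v)P(v)\,d\mu_\Lambda(v).
\]
Then $\Psi^\Lambda_k(P)$ lies in $\Hom_{\widetilde{SL_2(\R)}}(\bigotimes_i\pi_{\lambda_i},\pi_{|\Lambda|+2k})$ if and only if $P\in\Pol_k(D_{n-1})$. Every element of this space is obtained from exactly one $P$.
\end{theoremIntro}

In the next two statements, $Q_d(t)=t_1^2-t_2^2-\dots-t_d^2$ and $\Omega_d=\{t\in\R^d~|~t_1>0,\ Q_d(t)>0\}$. If $\lambda$ is not an integer, the groups $SO_0(2,\cdot)$ are to be replaced by their universal covers.

\begin{theoremIntro}\label{thm:B}
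Let $n=d+p$ with $d,p\geq1$, let $\lambda>n-1$ and $k\in\N$. Equip the unit ball $B^p\subset\R^p$ with the measure $d\mu_\lambda=(1-\|v\|^2)^{\lambda-\frac n2}\,dv$. For a polynomial $P$ and $f\in L^2(\Omega_d,Q_d^{\lambda-d/2}dt)\hat\otimes L^2(B^p,\mu_\lambda)$, put
\[
\Phi^\lambda_k(P)f(t)=Q_d(t)^{-\frac k2}\int_{B^p}f(t,v)P(v)\,d\mu_\lambda(v).
\]
Then $\Phi^\lambda_k(P)$ lies in $\Hom_{SO_0(2,d)}(\pi^{(n)}_\lambda,\pi^{(d)}_{\lambda+k})$ if and only if $P\in\Pol_k(B^p)$. Every element of this space is obtained from exactly one $P$.
\end{theoremIntro}

\begin{theoremIntro}\label{thm:C}
With the same $n,d,p,\lambda$, let $\eta_l$ be the representation of $SO(p)$ on the homogeneous harmonic polynomials of degree $l$ on $\R^p$. Then
\[
\pi^{(n)}_\lambda\big|_{SO_0(2,d)\times SO(p)}\simeq{\sum_{k\in\N}}^\oplus\ \bigoplus_{j=0}^{\lfloor k/2\rfloor}\pi^{(d)}_{\lambda+k}\otimes\eta_{k-2j}.
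\]
\end{theoremIntro}

In \cite{Lab22} the superscript on the right is printed as $(n-1)$ instead of $(n-p)$, and the measure on the ball carries a constant factor which plays no role.

\paragraph{Earlier proofs}$\ $

Each of Theorems \ref{thm:A} and \ref{thm:B} has two proofs in \cite{Lab22}. One is an induction which starts from the Jacobi and Gegenbauer cases \cite{KP,Lab20}, and which needs explicit orthogonal bases and the known multiplicities. The other computes a Bessel operator in the coordinates $(t,v)$, and then quotes the differential equations satisfied by orthogonal polynomials on the simplex and on the ball \cite{DX}. For restrictions to $PSL_2(\R)$, Frahm and Labriet \cite{FL} obtain the differential equation from the self-adjointness of the Casimir operator, but the computation of the Bessel operator remains. For two-fold tensor products on tube domains, Clerc \cite{Cl} proves covariance by means of a Rodrigues formula and reproducing kernels, and obtains orthogonality as a consequence. The link between $n$-fold tensor products and orthogonal polynomials on the simplex goes back to Rosengren \cite{Ro98,Ro99}.

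\paragraph{Order of vanishing}$\ $

We treat both cases at once, as follows. The normal derivatives of the Laplace transform of $f$ along the smaller tube domain are the Laplace transforms of the moments of $f$ over $X$. So $f$ is orthogonal to the polynomials of degree less than $k$ exactly when its Laplace transform vanishes to order $k$ there. The subgroup preserves this condition, and acts on the leading Taylor coefficients by the target representation. Taking orthogonal complements gives the symmetry breaking operators, and Schur's lemma shows that there are no others.

Filtering a holomorphic representation by order of vanishing is a classical idea, due to Martens \cite{Ma} and Jakobsen and Vergne \cite{JV}; see also \cite{Ko,FR}. Lemma \ref{lem:vanishing} is their argument. That restriction to the smaller tube corresponds to integration over $X$ is used in \cite{KP,Cl}, and the coordinates $(t,v)$ are those of \cite{Lab22}. What we add is the identification of the classical filtration with the filtration by orthogonality on $X$, which replaces the computations described above. From representation theory we quote only the standard properties of the individual representations listed in Section~\ref{sec:prelim}.

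\paragraph{Organization of the article}$\ $

Section \ref{sec:prelim} recalls the representations. Section \ref{sec:main} contains the argument, under three hypotheses. These are checked for the tensor product in Section \ref{sec:tensor}, and for $SO_0(2,n)$ in Section \ref{sec:SO}.

\section{Preliminaries}\label{sec:prelim}

We write $\langle x,\zeta\rangle=\sum x_i\zeta_i$. Real powers of the automorphy factors $j$ below are defined on the universal cover, by continuity from the identity. For integer parameters no cover is needed.

\paragraph{Holomorphic model}$\ $

The group $SL_2(\R)$ acts on the upper half-plane $\Pi$ by $g\cdot z=(g_{11}z+g_{12})/j(g,z)$, where $j(g,z)=g_{21}z+g_{22}$. For $\nu>1$, the representation $\pi_\nu$ acts on the holomorphic functions in $L^2(\Pi,y^{\nu-2}dxdy)$ by
\begin{equation}\label{eq:SL2}
\pi_\nu(g^{-1})F(z)=j(g,z)^{-\nu}F(g\cdot z).
\end{equation}

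Realize $SO_0(2,n)$ by means of the quadratic form $Q_n(x)-\xi_1\xi_2$, $(\xi_1,\xi_2,x)\in\R^2\times\R^n$. Its action on the tube domain $T_{\Omega_n}=\R^n+i\Omega_n$, and the nowhere vanishing factor $j$, are given by
\begin{equation}\label{eq:quadric}
g\,\big(1,Q_n(\zeta),\zeta\big)=j(g,\zeta)\,\big(1,Q_n(g\cdot\zeta),g\cdot\zeta\big).
\end{equation}
The complex Jacobian of $\zeta\mapsto g\cdot\zeta$ is $j(g,\zeta)^{-n}$. For $\lambda>\max(n-1,\frac12)$, the representation $\pi^{(n)}_\lambda$ acts on the holomorphic functions in $L^2(T_{\Omega_n},Q_n(y)^{\lambda-n}dxdy)$ by
\begin{equation}\label{eq:SO}
\pi^{(n)}_\lambda(g^{-1})F(\zeta)=j(g,\zeta)^{-\lambda}F(g\cdot\zeta).
\end{equation}
In low dimensions, $\pi^{(1)}_\lambda$ is $\pi_{2\lambda}$, and $\pi^{(2)}_\lambda$ is $\pi_\lambda\boxtimes\pi_\lambda$ in the coordinates $\zeta_1\pm\zeta_2$.

These are the scalar holomorphic discrete series. They are unitary and irreducible, and within each family different parameters give inequivalent representations, because the lowest $K$-types differ \cite{HC,VR}.

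\paragraph{$L^2$-model}$\ $

Let $(C,\omega)$ be $(\R^+,x^{\nu-1}dx)$ for $\pi_\nu$, and $(\Omega_n,Q_n(x)^{\lambda-n/2}dx)$ for $\pi_\lambda^{(n)}$. The Laplace transform
\begin{equation}\label{eq:Laplace}
f\longmapsto\int_C f(x)e^{i\langle x,\zeta\rangle}\,d\omega(x)
\end{equation}
is a non-zero multiple of a unitary operator from $L^2(C,\omega)$ onto the holomorphic model \cite[Thm.~XIII.1.1]{FK}. We use it to transport the representation to $L^2(C,\omega)$, and keep the same letter for both models. Taking products gives the two models of $\bigotimes_i\pi_{\lambda_i}$, on $\Pi^n$ and on $(\R^+)^n$.

In every case $|e^{i\langle x,\zeta\rangle}|\leq e^{-c\|x\|}$ on $C$, with $c>0$ locally uniform in $\zeta$, and the density of $\omega$ has polynomial growth. By the Cauchy--Schwarz inequality, \eqref{eq:Laplace} may therefore be differentiated under the integral sign, and all the resulting integrals converge absolutely.

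\section{Stratification and order of vanishing}\label{sec:main}

\subsection{Geometric setting}

Let $\Omega\subset\R^d$ be an open cone and $X\subset\R^p$ a bounded open set, both non-empty. Let $m$ and $\mu$ be measures with positive densities on $\Omega$ and $X$, with $\mu$ finite, and let $\sigma$ be a positive continuous function on $\Omega$. Put
\[
L=L^2(\Omega,m)\hat\otimes L^2(X,\mu),\qquad L_k=L^2(\Omega,\sigma^{2k}m).
\]
For $P\in L^2(X,\mu)$, define $\Psi_k(P):L\to L_k$ by
\begin{equation}\label{eq:Psi}
\Psi_k(P)f(t)=\sigma(t)^{-k}\int_X f(t,v)P(v)\,d\mu(v).
\end{equation}
This operator is bounded by the Cauchy--Schwarz inequality, and its adjoint is
\begin{equation}\label{eq:adjoint}
\Psi_k(P)^*h=\sigma^kh\otimes\overline P.
\end{equation}
In particular the linear map $P\mapsto\Psi_k(P)$ is injective.

Since $X$ is bounded, polynomials are dense in $L^2(X,\mu)$, which is thus the orthogonal sum of the spaces $\Pol_k(X)$. These are stable under complex conjugation. We write $E_k$ for the orthogonal projection onto $\Pol_k(X)$, and let it act on $L$ through the second factor.

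Let $T\subset\C^d\times\C^p$ be open, with coordinates $(z,w)$, and let $T'=\{z~|~(z,0)\in T\}$. Let $\pi$ and $\rho_k$ $(k\in\N)$ be unitary representations of a group $G$ on Hilbert spaces $H$ and $H_k$ of holomorphic functions on $T$ and $T'$ respectively. We make three assumptions.

\begin{itemize}
\item[(H1)] The formulas
\begin{align*}
\F f(z,w)&=\int_{\Omega\times X}f(t,v)\,e^{i\langle t,z\rangle+i\sigma(t)\langle v,w\rangle}\,dm(t)\,d\mu(v),\\
\F_kh(z)&=\int_\Omega h(t)\,e^{i\langle t,z\rangle}\,\sigma(t)^{2k}\,dm(t)
\end{align*}
define non-zero multiples of unitary operators $L\to H$ and $L_k\to H_k$. The first may be differentiated under the integral sign, with absolutely convergent integrals.

\item[(H2)] For each $g\in G$ there are holomorphic maps $a,b_1,\dots,b_p:T\to\C$ and $\gamma:T\to\C^d$ such that all the $b_i(z,0)$ equal one function $b(z)$, and
\begin{align*}
\pi(g^{-1})F(z,w)&=a(z,w)\,F\big(\gamma(z,w),\,b_1(z,w)w_1,\dots,b_p(z,w)w_p\big),\\
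\rho_k(g^{-1})h(z)&=a(z,0)\,b(z)^k\,h\big(\gamma(z,0)\big).
\end{align*}

\item[(H3)] The $\rho_k$ are irreducible and pairwise inequivalent.
\end{itemize}
Through $\F$ and $\F_k$, we also regard $\pi$ and $\rho_k$ as acting on $L$ and $L_k$.

\begin{theorem}\label{thm:main}
The map $P\mapsto\Psi_k(P)$ is a bijection from $\Pol_k(X)$ onto $\Hom_G(\pi,\rho_k)$, and no other $P\in L^2(X,\mu)$ gives an intertwining operator. Moreover, the maps $h\otimes P\mapsto\sigma^kh\otimes P$ define a unitary equivalence
\begin{equation}\label{eq:branching}
{\sum_{k\in\N}}^\oplus\rho_k\otimes\Pol_k(X)\simeq\pi,
\end{equation}
where $G$ acts trivially on $\Pol_k(X)$.
\end{theorem}

\subsection{Normal derivatives and moments}

For $F\in H$ and a multi-index $\beta\in\N^p$, put $D_\beta F(z)=\partial_w^\beta F(z,0)$. Let
\[
M_k=\{F\in H~|~D_\beta F=0\text{ whenever }|\beta|<k\}.
\]

\begin{lemma}\label{lem:moments}
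If $|\beta|=k$, then $D_\beta\F f=i^k\,\F_k\Psi_k(v^\beta)f$ for all $f\in L$.
\end{lemma}

\begin{proof}
By (H1) and Fubini's theorem, both sides at $z$ are equal to
\[
i^k\int_{\Omega\times X}f(t,v)\,\sigma(t)^kv^\beta e^{i\langle t,z\rangle}\,dm(t)\,d\mu(v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:vanishing}
The space $M_k$ is $G$-stable. If $|\beta|=k$, then $D_\beta:M_k\to H_k$ intertwines $\pi$ and $\rho_k$.
\end{lemma}

\begin{proof}
The map $D_\beta$ takes values in $H_k$ by Lemma \ref{lem:moments}. For $F\in M_k$, Taylor's formula gives, locally uniformly in $z\in T'$,
\[
F(z,w)=\sum_{|\beta|=k}D_\beta F(z)\frac{w^\beta}{\beta!}+O(\|w\|^{k+1}).
\]
Insert this in the first formula of (H2). Replacing $a$, $\gamma$ and the $b_i$ by their values at $w=0$ only changes the remainder, so
\[
\pi(g^{-1})F(z,w)=\sum_{|\beta|=k}a(z,0)\,b(z)^k\,D_\beta F\big(\gamma(z,0)\big)\frac{w^\beta}{\beta!}+O(\|w\|^{k+1}).
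\]
Hence $\pi(g^{-1})F\in M_k$, and $D_\beta\pi(g^{-1})F=\rho_k(g^{-1})D_\beta F$ by the second formula of (H2).
\end{proof}

\subsection{Application to symmetry breaking operators}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N_k=\F^{-1}M_k$. By Lemma \ref{lem:moments} and the injectivity of the maps $\F_l$, a function $f\in L$ lies in $N_k$ if and only if
\[
\int_Xf(t,v)\,v^\beta\,d\mu(v)=0\qquad\text{for all }|\beta|<k\text{ and almost all }t.
\]
This says that $E_0f=\dots=E_{k-1}f=0$. Therefore $E_kL$ is the orthogonal complement of $N_{k+1}$ in $N_k$. Both of these spaces are $G$-stable by Lemma \ref{lem:vanishing}, and $\pi$ is unitary, so $E_k$ commutes with $\pi$.

Let $|\beta|=k$. By the two lemmas, the restriction of $\Psi_k(v^\beta)$ to $N_k$ intertwines $\pi$ and $\rho_k$. As $E_kL\subset N_k$, we get
\[
\Psi_k(E_kv^\beta)=\Psi_k(v^\beta)E_k\in\Hom_G(\pi,\rho_k),
\]
where the equality holds because $E_k$ is self-adjoint and commutes with complex conjugation. The polynomials $E_kv^\beta$, $|\beta|=k$, span $\Pol_k(X)$. Thus $\Psi_k(P)$ is an intertwining operator for every $P\in\Pol_k(X)$.

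The map $h\otimes P\mapsto\sigma^kh\otimes P$ is unitary from $L_k\otimes\Pol_k(X)$ onto $E_kL$. It is $G$-equivariant because $\sigma^kh\otimes P=\Psi_k(\overline P)^*h$ by \eqref{eq:adjoint}. Since $L$ is the orthogonal sum of the spaces $E_kL$, this proves \eqref{eq:branching}.

Finally, \eqref{eq:branching}, (H3) and Schur's lemma give $\dim\Hom_G(\pi,\rho_k)=\dim\Pol_k(X)$, which is finite. As $P\mapsto\Psi_k(P)$ is injective on all of $L^2(X,\mu)$, it maps $\Pol_k(X)$ onto $\Hom_G(\pi,\rho_k)$, and maps no other $P$ into that space.
\end{proof}

\textit{Remark:} By \eqref{eq:adjoint}, the holographic operators from $\rho_k$ to $\pi$ are exactly the maps $h\mapsto\sigma^kh\otimes P$ with $P\in\Pol_k(X)$.

\section{Application: Tensor products for $\widetilde{SL_2(\R)}$}\label{sec:tensor}

The stratified model of $\pi=\bigotimes_i\pi_{\lambda_i}$ is the pullback of the $L^2$-model by the diffeomorphism
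\[
\R^+\times D_{n-1}\to(\R^+)^n,\qquad (t,v)\mapsto x=\big(tv_1,\dots,tv_{n-1},t(1-|v|)\big).
\]

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\Omega=\R^+$, $\sigma(t)=t$, $dm=t^{|\Lambda|-1}dt$, $(X,\mu)=(D_{n-1},\mu_\Lambda)$ and $\rho_k=\pi_{|\Lambda|+2k}$. Then $L_k$ is the $L^2$-model of $\rho_k$, and $\Psi_k=\Psi_k^\Lambda$. On $T=\Pi^n$ use the coordinates $z=\zeta_n$ and $w_i=\zeta_i-\zeta_n$ for $i<n$, so that $T'=\Pi$.

The Jacobian of $(t,v)\mapsto x$ is $t^{n-1}$, and so
\[
\prod_{i=1}^n x_i^{\lambda_i-1}\,dx=dm(t)\,d\mu(v),\qquad\langle x,\zeta\rangle=tz+t\langle v,w\rangle.
\]
Hence $\F$ and $\F_k$ are the Laplace transforms \eqref{eq:Laplace}, and (H1) holds.

For $g\in G=\widetilde{SL_2(\R)}$, the $w$-coordinates of $g\cdot\zeta$ are
\[
g\cdot\zeta_i-g\cdot\zeta_n=\frac{w_i}{j(g,z+w_i)\,j(g,z)}.
\]
This gives the first formula of (H2), with $a=\prod_ij(g,\zeta_i)^{-\lambda_i}$, $\gamma=g\cdot z$ and $b_i=j(g,z+w_i)^{-1}j(g,z)^{-1}$. At $w=0$ we have $a=j(g,z)^{-|\Lambda|}$ and $b_i=j(g,z)^{-2}$, so the second formula is \eqref{eq:SL2} for $\nu=|\Lambda|+2k$. Assumption (H3) was recalled in Section \ref{sec:prelim}, and Theorem \ref{thm:main} applies.
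\end{proof}

\section{Application: Restrictions from $SO_0(2,n)$}\label{sec:SO}

Let $n=d+p$. The stratified model of $\pi=\pi^{(n)}_\lambda$ is the pullback of the $L^2$-model by the diffeomorphism
\[
\Omega_d\times B^p\to\Omega_n,\qquad(t,v)\mapsto x=\big(t,-Q_d(t)^{\frac12}v\big).
\]
The group $SO_0(2,d)\times SO(p)$ is embedded in $SO_0(2,n)$ by block diagonal matrices, with $SO(p)$ acting on the last $p$ coordinates.

\subsection{The subgroup $SO_0(2,n-p)$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $\Omega=\Omega_d$, $\sigma=Q_d^{1/2}$, $dm=Q_d^{\lambda-d/2}dt$, $(X,\mu)=(B^p,\mu_\lambda)$ and $\rho_k=\pi^{(d)}_{\lambda+k}$. Then $L_k$ is the $L^2$-model of $\rho_k$, and $\Psi_k=\Phi_k^\lambda$. On $T=T_{\Omega_n}$ write $\zeta=(z,-w)$, so that $T'=T_{\Omega_d}$.

We have $Q_n(x)=Q_d(t)(1-\|v\|^2)$ and $dx=Q_d(t)^{p/2}dt\,dv$, and so
\[
Q_n(x)^{\lambda-\frac n2}dx=dm(t)\,d\mu(v),\qquad\langle x,\zeta\rangle=\langle t,z\rangle+\sigma(t)\langle v,w\rangle.
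\]
Hence $\F$ and $\F_k$ are the Laplace transforms \eqref{eq:Laplace}, and (H1) holds.

An element $g$ of $G=SO_0(2,d)$, or of its cover, fixes the last $p$ coordinates of $\C^{2+n}$. By \eqref{eq:quadric}, the $w$-coordinates of $g\cdot\zeta$ are therefore $w_i/j(g,\zeta)$. This gives the first formula of (H2), with $a=j(g,\zeta)^{-\lambda}$, $b_i=j(g,\zeta)^{-1}$, and $\gamma$ the $z$-component of $g\cdot\zeta$. At $w=0$, equation \eqref{eq:quadric} reduces to the same equation in dimension $d$. Thus $\gamma(z,0)=g\cdot z$ and $a(z,0)b(z)^k=j(g,z)^{-\lambda-k}$, so the second formula is \eqref{eq:SO} for $\pi^{(d)}_{\lambda+k}$. Assumption (H3) was recalled in Section \ref{sec:prelim}, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The subgroup $SO_0(2,n-p)\times SO(p)$}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $u\in SO(p)$ we have $j(u,\zeta)=1$, so $\pi(u)F(z,w)=F(z,u^{-1}w)$. Since $\mu_\lambda$ is rotation invariant, this reads $\pi(u)f(t,v)=f(t,u^{-1}v)$ in the stratified model, and $\Pol_k(B^p)$ is stable under rotations. Therefore \eqref{eq:branching} is an equivalence of representations of $SO_0(2,d)\times SO(p)$, with $SO(p)$ acting on the factors $\Pol_k(B^p)$.

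Taking the part of degree $k$ is an $SO(p)$-isomorphism from $\Pol_k(B^p)$ onto the homogeneous polynomials of degree $k$, with inverse $E_k$. Every such polynomial is uniquely of the form $\sum_{j=0}^{\lfloor k/2\rfloor}\|v\|^{2j}Y_{k-2j}$, with $Y_l$ harmonic and homogeneous of degree $l$ \cite[Chap.~IV, \S2]{SW}. Hence $\Pol_k(B^p)\simeq\bigoplus_j\eta_{k-2j}$, and the theorem follows.
\end{proof}

\begin{thebibliography}{Lab22}

\bibitem[Cl]{Cl} J.-L. Clerc, \emph{Rankin--Cohen brackets on tube-type domains}, arXiv:2003.06133.

\bibitem[DX]{DX} C. F. Dunkl and Y. Xu, \emph{Orthogonal polynomials of several variables}, Cambridge University Press, 2001.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[FL]{FL} J. Frahm and Q. Labriet, \emph{Restricting holomorphic discrete series representations to a compact dual pair}, arXiv:2303.17991.

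\bibitem[FR]{FR} S. H. Ferguson and R. Rochberg, \emph{Higher order Hilbert--Schmidt Hankel forms and tensors of analytic kernels}, Math. Scand. 96 (2005), 117--146.

\bibitem[HC]{HC} Harish-Chandra, \emph{Representations of semisimple Lie groups IV, V, VI}, Amer. J. Math. 77 (1955), 743--777; 78 (1956), 1--41 and 564--628.

\bibitem[JV]{JV} H. P. Jakobsen and M. Vergne, \emph{Restrictions and expansions of holomorphic representations}, J. Funct. Anal. 34 (1979), 29--53.

\bibitem[Ko]{Ko} T. Kobayashi, \emph{Multiplicity-free theorems of the restrictions of unitary highest weight modules with respect to reductive symmetric pairs}, Progr. Math. 255, Birkh\"auser, 2007, 45--109.

\bibitem[KP]{KP} T. Kobayashi and M. Pevzner, \emph{Inversion of Rankin--Cohen operators via holographic transform}, Ann. Inst. Fourier 70 (2020), 2131--2190.

\bibitem[Lab20]{Lab20} Q. Labriet, \emph{Holographic transform for tensor product of holomorphic discrete series}, arXiv:2004.14012.

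\bibitem[Lab22]{Lab22} Q. Labriet, \emph{A geometrical point of view for branching problems for holomorphic discrete series of conformal Lie groups}, arXiv:2203.00009.

\bibitem[Ma]{Ma} S. Martens, \emph{The characters of the holomorphic discrete series}, Proc. Nat. Acad. Sci. USA 72 (1975), 3275--3276.

\bibitem[Ro98]{Ro98} H. Rosengren, \emph{Multilinear Hankel forms of higher order and orthogonal polynomials}, Math. Scand. 82 (1998), 53--88.

\bibitem[Ro99]{Ro99} H. Rosengren, \emph{Multivariable orthogonal polynomials and coupling coefficients for discrete series representations}, SIAM J. Math. Anal. 30 (1999), 233--272.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem[VR]{VR} M. Vergne and H. Rossi, \emph{Analytic continuation of the holomorphic discrete series of a semi-simple Lie group}, Acta Math. 136 (1976), 1--59.

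\end{thebibliography}

\end{document}
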